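# A $\mathbb Z_2$ Lyapunov band theory for disordered non-Hermitian chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Hu proposed that the open-boundary spectral density of any disordered non-Hermitian chain follows from the larger half of its Lyapunov exponents, and that a winding number separates skin modes from Anderson-localized modes. We prove that both statements fail for an open set of chains with Kramers degeneracy, and we establish what replaces them. In the corrected Thouless relation, the smallest nonnegative exponent carries a sign given by a Pfaffian invariant. The relation holds for arbitrary bounded ergodic disorder with almost every symmetric termination. For Anderson disorder and generic hopping of any finite range, it holds for the plain open chain and extends to weak links and rings. For complex disorder we also prove that the signed exponent determines the profiles of all but a bounded expected number of eigenstates in an energy window. Kramers pairs are Anderson localized when it is positive and sit at opposite ends when it is negative. The same method gives the exact decay rates in spinless chains.

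---

The spectrum of a non-Hermitian lattice can depend on its boundary even in the thermodynamic limit. Non-Bloch theory describes this dependence in clean chains [1]. With disorder, the Hatano–Nelson chain [2] is understood rigorously through a single Lyapunov exponent (LE) [3,4]. Sun and Hu [5] extended this picture to any hopping range and to internal degrees of freedom. They expressed the spectral potential through the larger half of the LEs under open boundary condition (OBC), and through the positive LEs under periodic boundary condition (PBC). Their OBC derivation rests on continuation from the clean single-band limit.

Symmetry can obstruct that continuation. Chains with spinful transpose-type time reversal, class AII$^\dagger$, have zero winding number but can show a $\mathbb Z_2$ skin effect [6,7]. For clean chains, Kaneshiro and Peters showed that a $\mathbb Z_2$ invariant reverses the contribution of one root to the OBC potential [8]. Disordered chains in this class have been studied by scaling theory and a nearest-neighbor gauge transformation [9], by field theory [10], and numerically [11,12]. To our knowledge, neither their spectral density nor their eigenstate profiles have been derived beyond nearest-neighbor hopping. Which LEs enter the Thouless relation? What distinguishes skin modes when the winding number always vanishes?

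In this work, we answer these questions at arbitrary disorder strength. We write the characteristic Pfaffian as a matrix element of a fermionic transfer operator. Open ends select even fermion parity, whereas a ring admits both parities. The difference between the two growth rates controls the spectrum, the eigenstates and the invariant. The link between parity and the sign of the smallest LE appears in Merz and Chalker's analysis of the random-bond Ising model [13], and we borrow that idea.

**Real-space formulation.** Consider $L=MN$ spin-$\frac12$ sites with

$$H=\sum_{|x-y|\le M}c_x^\dagger t_{x,y}c_y,\qquad t_{y,x}=\sigma_2t_{x,y}^{T}\sigma_2 .\tag{1}$$

Group them into $N$ supercells of $m=2M$ orbitals. Let $h_j$ be the block of $H$ within cell $j$, and $B_j$ the block coupling it to cell $j+1$. We assume that $(h_j,B_j)$ is stationary and ergodic, with $h_j$ and $B_j^{\pm1}$ bounded. The potential and the spectral density are

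$$\phi_N(E)=\frac1{mN}\ln|\det(H-E)|,\qquad \rho_N=\frac1{2\pi}\nabla^2\phi_N .$$

The transfer matrix has LEs $\gamma_1\le\dots\le\gamma_{2m}$ per supercell, and Eq. (1) forces $\gamma_{2m+1-s}=-\gamma_s$. The OBC and PBC potentials of Ref. [5] therefore coincide. Both equal

$$\phi_{\rm top}=\frac1m\Big[\sum_{s=m+1}^{2m}\gamma_s+\mathbb E\ln|\det B|\Big].\tag{2}$$

The transfer matrix lifts to an operator $\mathcal T_j$ on the Fock space $\Lambda=\Lambda_+\oplus\Lambda_-$ of $m$ fermions, and this operator preserves parity [see Methods]. Define

$$\Gamma_\pm=\lim_{N\to\infty}\frac1N\ln\big\|\mathcal T_N\cdots\mathcal T_1|_{\Lambda_\pm}\big\|,\qquad \gamma_*=\Gamma_+-\Gamma_-,\qquad \nu=\operatorname{sgn}\gamma_* .\tag{3}$$

The limits exist almost surely by Kingman's theorem. We show in Methods that $|\gamma_*|=\gamma_{m+1}$ and $\phi_{\rm top}=\frac2m\max(\Gamma_+,\Gamma_-)$. Our first key result is the $\mathbb Z_2$ Thouless relation

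$$\boxed{\ \phi_{OBC}=\frac2m\Gamma_+=\frac1m\Big[\sum_{s=m+2}^{2m}\gamma_s+\nu\,\gamma_{m+1}+\mathbb E\ln|\det B|\Big].\ }\tag{4}$$

We prove it in two settings. A *termination* is a choice of fixed matrices replacing $h_1$ and $h_N$.

**Theorem 1 (arbitrary ergodic disorder).** For the plain open chain and every symmetric termination, $\limsup\phi_N(E)\le\phi_{OBC}(E)$ almost surely at each $E$. For Lebesgue-almost every symmetric termination, $\rho_N$ converges weakly to $\nabla^2\phi_{OBC}/2\pi$ almost surely. For almost every termination without the symmetry constraint, the limit is $\nabla^2\phi_{\rm top}/2\pi$.

Thus, whenever Eqs. (2) and (4) differ, breaking the symmetry in just the two end cells changes the macroscopic spectrum.

The second setting is the *Anderson model*. It has fixed hoppings $t_{x,x+s}=t_s$ for $1\le s\le M$, with $M\ge2$ and $\det t_M\neq0$. Its potentials $t_{x,x}=v_x\mathbb 1$ are independent and identically distributed, with a bounded, compactly supported density on $\mathbb R$ or $\mathbb C$.

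Section S2 defines *regular* energies, independently of the disorder law. It shows that for hoppings outside a proper algebraic subset of $\mathbb C^{4M}$, all but finitely many energies are regular. We call these hoppings *generic* and assume them from now on.

To cover several boundary conditions at once, close the chain into a ring and multiply every hopping across the junction by $z$.

**Theorem 2 (open chain, weak link and ring).** In the Anderson model, let $z=e^{-\kappa N}$ with $0\le\kappa\le\infty$. At every regular energy, almost surely,

$$\phi_N\to\phi_\kappa=\phi_{OBC}+\frac2m\max(0,-\gamma_*-\kappa).\tag{5}$$

Moreover, $\rho_N\to\nabla^2\phi_\kappa/2\pi$ weakly, almost surely. For the open chain, $\mathbb E\phi_N-\phi_{OBC}=O(1/N)$ at regular energies.

The case $\kappa=\infty$ is Eq. (4) with no modification of the ends. The case $\kappa=0$ gives $\phi_{PBC}=\phi_{\rm top}$.

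**Essential Lyapunov exponent.** Ref. [5] classifies states by the signs of the two central LEs. Here these are $\pm\gamma_{m+1}$, so that rule would make every noncritical state Anderson localized. Our second key result is that the signed exponent $\gamma_*$ gives the correct classification.

**Theorem 3 (eigenstates).** Take the open Anderson model with a disorder density on $\mathbb C$. Fix a compact set $K$ of regular energies and $\varepsilon>0$. Almost surely, every eigenspace is two-dimensional. The expected number of eigenvalues $E\in K$ that violate either statement below is bounded independently of $N$.

(a) There is a site $x$, in some cell $i$, and a basis of the eigenspace whose $2L\times2$ matrix $\Psi$ is the identity at $x$. Its cell blocks satisfy, for all $j$,

$$\Big|\ln\big(\|\Psi_j\|+\|\Psi_{j+1}\|\big)+\gamma_*(E)\,|j-i|\Big|\le\varepsilon N .\tag{6}$$

(b) If $\gamma_*(E)<0$, the eigenspace has a basis of unit vectors with

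$$\|\psi^{\rm L}_j\|\le e^{\varepsilon N-|\gamma_*|j},\qquad \|\psi^{\rm R}_j\|\le e^{\varepsilon N-|\gamma_*|(N-j)} .\tag{7}$$

For $\gamma_*>0$, Eq. (6) is Anderson localization with an exact rate. For $\gamma_*<0$, the envelope instead grows away from $x$, and Eq. (7) places one partner at each end. The mobility edge is $\gamma_*=0$.

The method also covers the spinless chains illustrated in Ref. [5].

**Theorem 4 (spinless chains).** Take an open scalar chain with generic hoppings of range $M\ge1$, the same complex disorder, and LEs $\gamma_1\le\dots\le\gamma_{2M}$. Let $K$ be compact and avoid a finite exceptional set. Apart from a bounded expected number of eigenvalues in $K$, each eigenvector has a cell $i$ and a normalization such that, up to an error $\varepsilon N$,

$$\ln\big(\|\psi_j\|+\|\psi_{j+1}\|\big)=\begin{cases}\gamma_{M+1}\,(j-i),&j\le i,\\ \gamma_M\,(j-i),&j\ge i.\end{cases}\tag{8}$$

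This proves the classification proposed in Ref. [5] for these chains. It also shows that a skin mode changes its decay rate at the cell $i$.

**Illustrative examples.** Nearest-neighbor chains give a direct check. Take $M=1$ and $B_j\in SL(2,\mathbb C)$, possibly random. Evaluating Eq. (11) gives

$$\mathcal T_j|_{\Lambda_+}=\begin{pmatrix}v_j-E&1\\-1&0\end{pmatrix},\qquad \mathcal T_j|_{\Lambda_-}=-B_j^T .$$

Hence $\Gamma_+=\gamma_0(E)$ is the LE of the scalar Anderson chain, and $\Gamma_-=g_0$ is the top LE of $B_1\cdots B_N$. Equation (4) gives $\phi_{OBC}=\gamma_0$, while Eq. (2) gives $\max(\gamma_0,g_0)$. The first is correct: the OBC Pfaffian is exactly the characteristic polynomial of the scalar chain. This reproduces the gauge reduction of Ref. [9]. Theorems 2 and 3 concern longer ranges, where that gauge transformation is generally unavailable.

Without disorder, $\gamma_s=M\ln|\beta_s|$, where $\beta_s$ are the roots of the characteristic equation. Equation (4) then reduces to the clean formula of Ref. [8].

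**Topological criterion.** Let $\mathcal A_z=\mathcal J(H-E)$, where $\mathcal J$ acts as $i\sigma_2$ on each site. This matrix is antisymmetric. Define the *skin region* $\mathcal S$ as the set of regular energies with $\gamma_*<0$. Our third key result replaces the winding-number criterion.

**Theorem 5.** In the Anderson model, at each regular energy with $\gamma_*\ne0$,

$$\nu(E)=\lim_{N\to\infty}\frac{\operatorname{Pf}\mathcal A_{z=1}}{\operatorname{Pf}\mathcal A_{z=-1}}\quad\text{almost surely}.\tag{9}$$

The set $\mathcal S$ is open and bounded, and each of its components carries positive $\rho_{OBC}$ weight. The measures $\rho_{OBC}$ and $\rho_{PBC}$ agree on the regular energies with $\gamma_*>0$. They agree everywhere if and only if $\mathcal S$ is empty.

Equation (9) is a Pfaffian invariant of Kitaev's type [14], related to the twisted-boundary invariant of Ref. [12]. No spectral gap is required here. For complex disorder, Theorems 3 and 5 show that a nonempty $\mathcal S$ produces an extensive number of skin pairs.

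**Skin-Anderson transition.** Now multiply all the potentials by a strength $W>0$.

**Theorem 6.** For fixed hoppings, $\gamma_*(E)\ge\ln(W+|E|)-C$ whenever $W+|E|$ is large. Thus $\mathcal S$ is empty at strong disorder. For every $M\ge2$, there is a nonempty open set of hoppings for which $\mathcal S$ is nonempty at all sufficiently small $W$.

Generic chains in this open set therefore undergo a transition at a nonzero, finite disorder strength. At weak disorder they violate the OBC relation of Ref. [5], although they have no conserved spin component.

## Discussion

The Lyapunov spectrum must be supplemented by one sign to describe a disordered chain with Kramers degeneracy. The table summarizes the changes.

| Class AII$^\dagger$ | Prediction of Ref. [5] | Present result |
|---|---|---|
| OBC potential | $m$ largest LEs | $\gamma_{m+1}$ enters with sign $\nu$ |
| PBC potential | Positive LEs | Same, with crossover (5) |
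| Invariant | Winding number, always zero | Pfaffian ratio (9) |
| Noncritical states | Anderson localized | Anderson localized or skin pairs |

Theorems 3 and 4 use complex disorder in an essential way, so their extension to real disorder remains open. They resolve profiles only up to factors $e^{\varepsilon N}$ and do not determine the fine structure of critical states.

## Methods

**Block representation.** With $J$ the restriction of $\mathcal J$ to a cell, the matrix $\mathcal A$ has diagonal blocks $a_j=J(h_j-E)=-a_j^T$, upper blocks $b_j=JB_j$, and lower blocks $-b_j^T$. Also $\det(H-E)=(\operatorname{Pf}\mathcal A)^2$. The eigenvalue equation propagates $(\psi_j,-b_{j-1}^T\psi_{j-1})$ by

$$T_j=\begin{pmatrix}-b_j^{-1}a_j&-b_j^{-1}\\-b_j^T&0\end{pmatrix}.\tag{10}$$

This differs from the usual transfer matrix by bounded changes of basis, so the LEs are the same. It preserves the quadratic form $(\psi,p)\mapsto\psi^Tp$, which pairs the LEs.

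**Fermionic transfer operator.** Let $\Lambda$ be the Grassmann algebra on $\theta_1,\dots,\theta_m$, with orthonormal monomials, vacuum $|1\rangle$, and $\partial_a=\theta_a^\dagger$. Set

$$(\mathcal T_jf)(\eta)=\int d\theta\,\exp\big(\tfrac12\theta^Ta_j\theta+\theta^Tb_j\eta\big)f(\theta).\tag{11}$$

This operator multiplies by $e^{\theta^Ta_j\theta/2}$, sends each monomial to its complement up to sign, and makes the linear substitution defined by $b_j$. It is therefore invertible, with $|\det\mathcal T_j|=|\det B_j|^{2^{m-1}}$. It preserves parity because $m$ is even.

Differentiation in $\eta$ gives $\partial\,\mathcal T=-\mathcal T\,b^T\theta$. Integration by parts gives $b\theta\,\mathcal T=-\mathcal T(a\theta+\partial)$. Together,

$$\mathcal T_j^{-1}\Theta\,\mathcal T_j=T_j\Theta,\qquad \Theta=(\theta,\partial)^T.\tag{12}$$

We use the following standard facts [15]. The commutators $[\Theta_a,\Theta_b]$ span $\mathfrak g=\mathfrak{so}(2m,\mathbb C)$, and $\Lambda_\pm$ are its two inequivalent irreducible half-spin representations. An even operator satisfying Eq. (12) is a scalar multiple of an element of $\mathrm{Spin}(2m,\mathbb C)$. Such elements have determinant one on $\Lambda_\pm$, so the scalar has modulus $|\det B_j|^{1/2}$.

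By polar decomposition, a spin element equals $\exp\sum_as_a(\theta_a\partial_a-\frac12)$ up to unitary spin factors on both sides, with $s_a$ real. The corresponding $T$ has singular values $e^{\pm s_a}$. Ordering $|s_1|\ge\dots\ge|s_m|$, the norms on the two sectors are, in some order,

$$\exp\tfrac12\big(|s_1|+\dots+|s_{m-1}|\pm|s_m|\big).$$

Apply this to $\mathcal T_N\cdots\mathcal T_1$. It gives $|\gamma_*|=\gamma_{m+1}$, the second equality in Eq. (4), and the formula for $\phi_{\rm top}$ below Eq. (3).

**Pfaffians.** We have $\operatorname{Pf}\mathcal A=\int e^{\theta^T\mathcal A\theta/2}$, with one Grassmann variable per orbital of the chain. Write the kernel of $\mathcal T_N\cdots\mathcal T_1$ as $\sum k_{II'}\eta^I\theta^{I'}$. Closing the ring sets $\eta=z\theta$, which gives $\sum_Iz^{|I|}k_{II^c}\int\theta^I\theta^{I^c}$. The diagonal matrix element at $\theta^I$ is $k_{II^c}\int\theta^{I^c}\theta^I$. The two integrals differ by $(-1)^{|I|}$, so

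$$\operatorname{Pf}\mathcal A_z=\operatorname{tr}(Z\,\mathcal T_N\cdots\mathcal T_1),\qquad Z=(-z)^{\deg}.\tag{13}$$

At $z=0$ this is $\langle1|\mathcal T_N\cdots\mathcal T_1|1\rangle$, an even-sector matrix element.

**From potentials to densities.** The $\phi_N$ are logarithmic potentials of probability measures in a fixed disk, so they are bounded in $L^2_{\rm loc}$. Suppose they converge almost surely at almost every fixed $E$. By Fubini's theorem, they almost surely converge almost everywhere, and hence in $L^1_{\rm loc}$. The densities then converge weakly.

---

# Supplemental Material

The sections below give (S1) the proof for ergodic disorder, (S2) the analysis of regular energies, (S3) the growth estimates and Theorem 2, (S4) the eigenstate profiles, (S5) the spinless case, and (S6) the criterion and transition. Constants $c,C>0$ do not depend on $N$.

## S1. Proof of Theorem 1

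The Brudnyi–Ganzburg inequality [16] states that a nonzero real polynomial $f$ of degree $D\ge1$ obeys $|f|\le\delta\sup|f|$ on at most a fraction $4d\,\delta^{1/D}$ of a convex body in $\mathbb R^d$. Apply it to real or imaginary parts. For random variables with a fixed bounded, compactly supported density, and nonzero complex polynomials of bounded degree, we obtain

$$\mathbb P\big(\big|\ln(|f|/\|f\|)\big|>t\big)\le Ce^{-ct},\tag{S1}$$

where $\|f\|$ is the norm of the coefficient vector.

The upper bound in Theorem 1 follows from Eq. (13) at $z=0$.

For convergence, fix $E$ and the bulk disorder, and put $g=\mathcal T_{N-1}\cdots\mathcal T_2$. Let $\mathcal T_1^{0}$ denote $\mathcal T_1$ with $a_1=0$. Then

$$\operatorname{Pf}\mathcal A=\int d\theta\;e^{\theta^Ta_N\theta/2}\;g\,\mathcal T_1^{0}\,e^{\theta^Ta_1\theta/2}.$$

The coefficients of $e^{\theta^Ta\theta/2}$ are the sub-Pfaffians of $a$. They are linearly independent polynomials, one for each even monomial. As a polynomial in the termination, $\operatorname{Pf}\mathcal A$ therefore has coefficient norm comparable to $\|g|_{\Lambda_+}\|$.

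Draw the termination uniformly from any ball. Equation (S1) and the Borel–Cantelli lemma give

$$\ln|\operatorname{Pf}\mathcal A|=\ln\|g|_{\Lambda_+}\|+O(\ln N)$$

for almost every termination. Kingman's and Fubini's theorems complete the argument.

For unconstrained $a_1,a_N$, use the block-tridiagonal identity [17]

$$|\det(H-E)|=\prod_j|\det B_j|\,\big|\det(T_N\cdots T_1)_{11}\big|.$$

By the Cauchy–Binet formula, the last determinant is bilinear in the minors of $a_1$ and $a_N$. These minors are linearly independent. The coefficient norm is thus comparable to $\|\wedge^m(T_{N-1}\cdots T_2)\|$, and the same argument gives Eq. (2). ∎

## S2. Regular energies

We need one further representation. Let $U\subset\Lambda_+\otimes\Lambda_-$ be generated by the product $1\otimes\theta_1$ of highest-weight vectors. It is irreducible, and $U^\perp$ is invariant. It contains $1\otimes f$ for every $f$ of degree one. Polar decomposition gives

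$$\|(g\otimes g)|_U\|=\|g|_{\Lambda_+}\|\,\|g|_{\Lambda_-}\|,$$

so the growth rate on $U$ is $\Gamma_++\Gamma_-$.

Let $D=\dim\mathfrak g$. Let $r$ be the larger dimension of the two algebras $\operatorname{End}\Lambda_+\oplus\operatorname{End}\Lambda_-$ and $\operatorname{End}U$, and put $k=rD$. We call $E$ **regular** if the products $G=\mathcal T_k\cdots\mathcal T_1$ linearly span each of these algebras as the potentials vary. On $U$, the product acts as $G\otimes G$. This is a linear version of the Zariski-density condition of Goldsheid and Margulis [18].

The span is that of the coefficients of a polynomial in the potentials, so it does not depend on their law. Spanning means that certain minors, polynomial in $(t_1,\dots,t_M,E)$, do not vanish. A single regular point therefore proves the genericity assertion in the main text.

**A sufficient condition.** Put $H(\beta)=\sum_{0<|s|\le M}t_s\beta^s$, with $t_{-s}=\sigma_2t_s^T\sigma_2$. The $4M$ roots $\beta_a$ of $\det(H(\beta)-E)$ come in reciprocal pairs. Let $\chi_a$ be their null spinors and $\mu_a=\beta_a^M$. Call $\{a,b\}$ *admissible* if $a\ne b$ and $\beta_a\beta_b\ne1$. We claim that $E$ is regular under two conditions:

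1. The $\mu_a$ are distinct, and the products $\mu_a\mu_b$ over admissible pairs are distinct.
2. $\det(\chi_a,\chi_b)\ne0$ for every admissible pair.

Let $\mathcal T_0$ be the clean operator. A potential $v$ on the first site of a cell changes it to $\mathcal T_0(1+vX)$, where $X=\theta_\uparrow\theta_\downarrow$ on that site. Diagonalizing Eq. (12) with Bloch waves gives

$$\theta_\sigma=\sum_a\chi_{a\sigma}c_a,\qquad \mathcal T_0^{-1}c_a\mathcal T_0=\mu_ac_a,\qquad X=\tfrac12\sum_{a<b}\det(\chi_a,\chi_b)[c_a,c_b].$$

The anticommutator $\{c_a,c_b\}$ is a scalar invariant under conjugation, so it vanishes unless $\mu_a\mu_b=1$. The commutators over admissible pairs are therefore all the root vectors of $\mathfrak g$.

Put $X_j=\mathcal T_0^{1-j}X\mathcal T_0^{j-1}$. By conditions 1 and 2 and the Vandermonde determinant, any $D$ consecutive $X_j$ span a space containing every root vector.

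Vary one potential per cell, and set the others to zero. Since $X^2=0$,

$$G=\mathcal T_0^k\,e^{v_kX_k}\cdots e^{v_1X_1}.$$

In either representation, the multilinear coefficients are $\mathcal T_0^kX_{j_1}\cdots X_{j_n}$ with $j_1>\dots>j_n$. Choose at most one index from each of $r$ consecutive windows of length $D$. The span then contains $\mathcal T_0^k$ times every product of at most $r$ root vectors.

Root vectors generate $\mathfrak g$. By Burnside's theorem and the inequivalence of $\Lambda_\pm$, their products span both algebras. Length $r$ suffices, because the span grows strictly with the allowed length until it stabilizes. This proves the claim.

**Existence of a regular point.** Set $w=\beta+\beta^{-1}$ and consider the symmetric family

$$H(\beta)-E=d(w)+(\beta-\beta^{-1})\begin{pmatrix}0&q_+(w)\\q_-(w)&0\end{pmatrix},$$

where $\deg d\le M$ and $\deg q_\pm\le M-1$. Its determinant is $F=d^2-(w^2-4)q_+q_-$.

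Every polynomial $F$ of degree $2M$ occurs. Indeed, choose $d$ linear with $d^2=F$ at $w=\pm2$, and factor $(d^2-F)/(w^2-4)$. Condition 1 therefore holds on a dense open subset of the family.

Since $M\ge2$, we can choose $q_-/q_+$ finite and injective near $w=\infty$, with $\det t_M\ne0$. For large $|E|$, all roots of $F$ lie in this neighborhood. These properties persist under small perturbations, so we may impose condition 1 as well. The null spinors have the form $(1,y_a)$ with $y_a^2=(q_-/q_+)(w_a)$. Admissible pairs have $w_a\ne w_b$, which gives condition 2. ∎

## S3. Growth estimates and proof of Theorem 2

All estimates here are uniform on a compact set $K$ of regular energies. The one-cell operators and their inverses are uniformly bounded. Fix one of $\Lambda_+,\Lambda_-,U$, and denote its growth rate by $\Gamma$.

**Gluing.** Let $G$ be a $k$-cell product. By regularity and compactness, a linear functional $\Phi$ on either algebra gives a polynomial $\Phi(G)$ with coefficient norm comparable to $\|\Phi\|$.

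Let $A$ and $A'$ be nonzero linear maps independent of $G$. Apply Eq. (S1) to the matrix element of $AGA'$ between their leading singular vectors. Together with submultiplicativity, this gives

$$\|AGA'\|=\|A\|\,\|A'\|\,e^\xi,\qquad \mathbb P(|\xi|>t\mid A,A')\le Ce^{-ct}.\tag{S2}$$

**Mean growth.** Let $g_n$ be an $n$-cell product and $e_n=\mathbb E\ln\|g_n\|$. Subadditivity gives $e_n\ge n\Gamma$. Equation (S2) gives $e_{n+k+n'}\ge e_n+e_{n'}-C$, and iteration yields $(n+k)\Gamma\ge e_n-C$. Hence

$$n\Gamma\le e_n\le n\Gamma+C.\tag{S3}$$

In particular, $\Gamma$ is continuous at regular energies.

**Large deviations.** For $n\le N$,

$$\mathbb P\big(|\ln\|g_n\|-n\Gamma|>\varepsilon N\big)\le Ce^{-cN}.\tag{S4}$$

To prove this, cut the product into pieces of $\ell$ cells separated by $k$-cell blocks. Applying Eq. (S2) successively writes $\ln\|g_n\|$ as the sum of the logarithmic norms of the pieces, at most $N/\ell$ errors $\xi$, and a remainder $O(\ell)$.

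The logarithmic norms are independent and bounded. By Eq. (S3), their means sum to $n\Gamma+O(N/\ell+\ell)$. Hoeffding's inequality controls their fluctuations. The conditional tails in Eq. (S2) give

$$\mathbb P\Big(\sum|\xi|>\varepsilon N/3\Big)\le C^{N/\ell}e^{-c\varepsilon N}.$$

Choosing $\ell$ large proves Eq. (S4).

**Amplitudes.** Consider a matrix element containing at most three disjoint stretches of cells, with lengths $n_a\ge2k$ and growth rates $\Gamma_a$. Suppose its end vectors and intervening operators are independent of these stretches, with norms bounded above and below. Use the first and last $k$ cells of each stretch for gluing. Equations (S2) and (S4) give

$$\Big|\ln|\text{amplitude}|-\sum_an_a\Gamma_a\Big|\le\varepsilon N\tag{S5}$$

outside an event of probability $Ce^{-cN}$.

**Proof of Theorem 2.** Write Eq. (13) as $\operatorname{tr}(ZG_1gG_2)$, with $k$-cell blocks $G_1,G_2$. As a functional of $G_2$, its norm is comparable to $\max_\pm\|ZG_1g|_{\Lambda_\pm}\|$. For $|z|\le1$, the norms of $Z$ on $\Lambda_+$ and $\Lambda_-$ are $1$ and $|z|$. Equations (S1), (S2) and (S4) therefore give

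$$\Big|\ln|\operatorname{Pf}\mathcal A_z|-\max\big(N\Gamma_+,\,N\Gamma_-+\ln|z|\big)\Big|\le\varepsilon N$$

outside probability $Ce^{-cN}$. The Borel–Cantelli lemma proves Eq. (5), and convergence of the densities follows from Methods.

At $z=0$, two applications of Eq. (S2) give $\mathbb E\ln|\operatorname{Pf}\mathcal A|=e_{N-2k}+O(1)$. Equation (S3) gives the finite-size bound. ∎

## S4. Proof of Theorem 3

**Reduction to a fixed energy.** We exchange one potential for the eigenvalue as an integration variable, in the spirit of Kunz and Souillard [19].

Let $P(E)=\operatorname{Pf}\mathcal A$. Its discriminant is a polynomial in the potentials, and it is nonzero when they are widely separated. Thus the roots of $P$ are almost surely simple. Each eigenvalue then has algebraic multiplicity two. Its eigenspace is two-dimensional, because the kernel of $\mathcal A$ has even dimension.

For each site $x$, write $P=P_0+v_xP_x$, with $P_0,P_x$ independent of $v_x$. At a root define $u_x=\partial E/\partial v_x=-P_x/\partial_EP$. A common shift of all potentials shifts $E$ equally, so

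$$\sum_xu_x=1.\tag{S6}$$

If $u_x\ne0$, then $v_x=v^*(E):=-P_0/P_x$ and $dv^*/dE=1/u_x$. Let $p_v$ be the planar density of the potentials. The area formula for the holomorphic map $v^*$ gives, for any property $\mathcal B$,

$$\mathbb E\,\#\{E\in K:\ P(E)=0,\ |u_x|\ge\delta,\ \mathcal B\}\le\frac{\|p_v\|_\infty}{\delta^2}\int_K\mathbb P\big(v^*\in\operatorname{supp}p_v,\ \mathcal B\text{ holds at }v_x=v^*\big)\,d^2E.\tag{S7}$$

The probability on the right concerns the other potentials, at a fixed energy.

Call the $n_0=4kM$ sites in the first and last $2k$ cells *edge sites*. By Eq. (S6), each eigenvalue has either an edge site with $|u_x|\ge1/(2n_0)$ or a non-edge site with $|u_x|\ge1/(2L)$. Equation (S7) bounds the expected number of the first kind by a constant.

For the second kind, Eq. (S7) and the sum over $x$ cost a factor $O(L^3)$. It therefore suffices to prove (a) and (b) outside probability $Ce^{-cN}$, for fixed $E$ and a non-edge site $x$ with $v_x=v^*$ bounded. Let $i$ be the cell of $x$. Multiples of $\varepsilon$ below are absorbed by choosing it smaller.

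**The eigenspace.** For orbital indices $\alpha,\omega$ define

$$Q_{\alpha\omega}=\int\theta_\alpha\theta_\omega\,e^{\theta^T\mathcal A\theta/2}.$$

Integration by parts gives $\mathcal AQ=-P\,\mathbb 1$. Also $Q_{x\uparrow,x\downarrow}=P_x$. At an eigenvalue, the antisymmetric matrix $Q$ is thus a nonzero multiple of the wedge product of two basis eigenvectors. Every eigenvector consequently satisfies

$$Q_{\alpha\omega}\psi_y=Q_{y\omega}\psi_\alpha-Q_{y\alpha}\psi_\omega\tag{S8}$$

for every orbital $y$.

In operator form, $Q_{\alpha\omega}$ is, up to sign, the vacuum amplitude with $\theta_\alpha$ and $\theta_\omega$ inserted at their cells. Propagation takes place in $\Lambda_-$ between the insertions and in $\Lambda_+$ elsewhere.

Apply Eq. (S4) to all intervals not containing cell $i$. The operator of that cell is bounded. Outside probability $Ce^{-cN}$, all pairs of orbitals, in cells $j$ and $j'$, therefore obey

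$$|Q_{\alpha\omega}|\le\exp\big(N\Gamma_+-\gamma_*|j-j'|+\varepsilon N\big).\tag{S9}$$

**Part (a).** Take $\alpha,\omega$ to be the two orbitals at $x$ in Eq. (S8). The entries of $\Psi$ are then $\pm Q_{y,x\sigma}/P_x$. Neither numerator nor denominator depends on $v_x$, because $X\theta_{x\sigma}=0$, where now $X=\theta_{x\uparrow}\theta_{x\downarrow}$.

Equation (S5) gives $|\ln|P_x|-N\Gamma_+|\le\varepsilon N$. With Eq. (S9), this proves the upper bound in Eq. (6).

If the cell $j$ of $y$ is more than $2k$ cells from $i$ and from both ends, Eq. (S5) also gives the matching lower bound on $Q_{y,x\sigma}$. Every other cell lies within $O(k)$ cells of such a $j$. The quantity $\|\Psi_j\|+\|\Psi_{j+1}\|$ changes by a bounded factor per step, so the lower bound extends to all cells.

**Part (b).** Now take $\alpha$ in the first cell and $\omega$ in the last. We need a lower bound on $Q_{\alpha\omega}$, which does depend on $v_x$. Write $Q_{\alpha\omega}=q_0+v_xq_1$. At $v_x=v^*$,

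$$P_xQ_{\alpha\omega}=P_xq_0-P_0q_1=:R,$$

and $R$ is independent of $v_x$.

By Eq. (12), $\langle1|\mathcal T_N\theta_\omega=\langle f|\mathcal T_N$ for a fixed nonzero $f$ of degree one. Let $g_{\rm L}$ be the product over cells before $i$. Let $g_{\rm R}$ be the product over the remaining cells, with $v_x=0$. Then

$$R=\pm\big\langle1\otimes f\big|\,(g_{\rm R}\otimes g_{\rm R})\,(X\otimes1-1\otimes X)\,(g_{\rm L}\otimes g_{\rm L})\,\big|1\otimes\theta_\alpha\big\rangle .$$

Both end vectors belong to $U$. Hence only the compression of $X\otimes1-1\otimes X$ to $U$ contributes.

This compression is nonzero. To see it, note that the elements $Y\in\mathfrak g$ for which $Y\otimes1-1\otimes Y$ compresses to zero form an ideal. The element $Y=\theta_1\partial_1-\frac12$ is not in this ideal, since the expectation value in $1\otimes\theta_1$ is $-1$. As $\mathfrak g$ is simple for $m\ge4$, the ideal is zero.

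We can therefore apply Eq. (S5) on $U$, obtaining $|R|\ge e^{N(\Gamma_++\Gamma_-)-\varepsilon N}$. Division by $P_x$ gives $|Q_{\alpha\omega}|\ge e^{N\Gamma_--2\varepsilon N}$. Equations (S8) and (S9) now imply, for every eigenvector,

$$\|\psi_j\|\le Ce^{3\varepsilon N}\big(e^{\gamma_*j}|\psi_\alpha|+e^{\gamma_*(N-j)}|\psi_\omega|\big).$$

In particular, $(\psi_\alpha,\psi_\omega)$ are coordinates on the eigenspace. Choosing $\psi_\omega=0$ and $\psi_\alpha=0$ in turn gives Eq. (7). ∎

## S5. Reduction to the spinless case

Let $H_0$ be the scalar chain and take $H=H_0\oplus H_0^T$, which satisfies Eq. (1). Then $P=\pm\det(H_0-E)$.

The operator $\mathcal T$ conserves the charge $q$, the number of up variables minus the number of down variables. Regard $(\theta_\uparrow,\partial_\downarrow)$ as $2M$ creation operators. By Eq. (12), they transform with the transfer matrix $T^{(0)}$ of $H_0$. On charge $q$, the operator $\mathcal T$ acts as $\wedge^{M+q}\big((T^{(0)})^{-T}\big)$ times a scalar independent of $q$. The growth rates of the sectors therefore satisfy

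$$\Gamma^{(-1)}-\Gamma^{(0)}=\gamma_M,\qquad \Gamma^{(1)}-\Gamma^{(0)}=-\gamma_{M+1}.\tag{S10}$$

Define regularity by spanning on each of the sectors $q=0,\pm1$. Let $\mu_a$ be the $2M$ eigenvalues of the clean $T^{(0)}$. The scalar characteristic polynomial is arbitrary, so generically these are distinct and have distinct ratios $\mu_a/\mu_b$ for $a\ne b$.

Scalar Bloch waves vanish at no site. Hence $X$ has a nonzero component along every root vector $c_a^\dagger c_b$ of $\mathfrak{sl}(2M)$. This algebra acts irreducibly on each exterior power. The argument of Sec. S2 gives regularity outside a finite set of energies, and Eqs. (S2)–(S5) follow in each sector.

The eigenvector of $H_0$ is $\psi_y=Q_{y\uparrow,x\downarrow}/P_x$. Between the two insertions, the charge is $-1$ if $j>i$ and $+1$ if $j<i$. The reduction (S7) and the proof of part (a), with the rates (S10), give Eq. (8). ∎

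## S6. Proof of Theorems 5 and 6

**The invariant.** Let $\tau_\pm$ be the traces of $\mathcal T_N\cdots\mathcal T_1$ on $\Lambda_\pm$. Equation (13) gives

$$\frac{\operatorname{Pf}\mathcal A_{1}}{\operatorname{Pf}\mathcal A_{-1}}=\frac{\tau_+-\tau_-}{\tau_++\tau_-}.\tag{S11}$$

Each trace is a linear functional of one $k$-cell block. Equations (S1) and (S4) give $N^{-1}\ln|\tau_\pm|\to\Gamma_\pm$ almost surely, which proves Eq. (9).

**Strong disorder or large energy.** On $\Lambda_-$, multiplication by $e^{\theta^Ta\theta/2}$ raises the degree by at most $m-2$. Therefore

$$\Gamma_-\le(M-1)\ln(1+W+|E|)+C.$$

The polynomial $P$ is affine in each potential, and the coefficient of $\prod_xv_x$ is one. A bounded density gives $\inf_s\mathbb E\ln|v_x-s|\ge\ln W-C$. Integrating the potentials successively yields $\mathbb E\ln|P|\ge L(\ln W-C)$.

Also $|P|\ge(|E|/2)^L$ when $|E|\ge2\|H\|$, and $\|H\|\le C(1+W)$. Since $|P|$ is bounded by the even-sector norm, the two estimates give $\Gamma_+\ge M\ln(W+|E|)-C$ for large $W+|E|$. This proves the bound in Theorem 6 and shows that $\mathcal S$ is bounded.

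**Spectral weight.** The functions $\Gamma_\pm$ are subharmonic, as decreasing limits of $2^{-n}\mathbb E\ln\|g_{2^n}\|$ on the two sectors. They are bounded below by $\frac12\ln|\det B|$. They are continuous at regular energies, so $\mathcal S$ is open.

Suppose a component $\mathcal D$ of $\mathcal S$ has $\rho_{OBC}(\mathcal D)=0$. Then $\Gamma_+$ is harmonic there, so $-\gamma_*=\Gamma_--\Gamma_+$ is bounded and subharmonic on $\mathcal D$. It tends to zero at all but finitely many boundary points. The extended maximum principle [20], which permits finitely many exceptions for a bounded function, gives $-\gamma_*\le0$. This contradicts the definition of $\mathcal S$.

Finally,

$$\phi_{PBC}-\phi_{OBC}=\frac2m\max(0,-\gamma_*).$$

This function vanishes where $\gamma_*>0$ and has compact support. Its Laplacian is therefore zero exactly when $\mathcal S$ is empty. This completes Theorem 5.

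**Weak disorder.** Start at $E=0$ from the clean chain

$$H(\beta)=\operatorname{diag}\big(h(\beta),h(\beta^{-1})\big),\qquad h(\beta)=\beta+\delta(\beta^M+\beta^{-M}),\qquad 0<\delta<\tfrac12 .$$

Since $h$ has no zero on the unit circle, the transfer matrix has no eigenvalue of modulus one. The eigenvalues of $\mathcal T_0$ are proportional to $\prod\mu_a^{\pm1/2}$, with one factor per reciprocal pair. Thus $\mathcal T_0$ has a simple eigenvalue that strictly dominates all others in modulus.

The Pfaffian ratio is

$$\prod_{\beta^L=1}h(\beta)\Big/\prod_{\beta^L=-1}h(\beta).$$

The factor $\beta$ in $h$ contributes $-1$. The remaining factor has an analytic logarithm near the unit circle, so its two Riemann sums differ by $o(1)$. The ratio tends to $-1$, and Eq. (S11) shows that the dominant eigenvalue is odd.

Choose norms adapted to $\mathcal T_0$. Every sufficiently close operator preserves a cone around the dominant odd eigenvector. It expands the dominant component in this cone at a rate strictly larger than its norm on $\Lambda_+$, uniformly over such operators. Hence $\gamma_*<0$ for all nearby hoppings, all small $W$, and all $E$ near zero. For generic hoppings, only finitely many of these energies are nonregular. This completes Theorem 6. ∎
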